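\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\eps}{\varepsilon}

\title{Fat-Shattering of $k$-fold Aggregations without Disambiguation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bound of Attias and Kontorovich on the fat-shattering dimension of a pointwise aggregate of $k$ function classes. The proof chooses a set of sign patterns that maximizes one ratio and then applies a union bound. If the dimensions of the classes sum to $D$, it improves their estimate $25D\log^2(90D)$ to $21D\log^2(4\min\{k,D\})$. For the maximum, the median and all other order statistics, the same choice gives the bound $14D\log(14k)$, which answers their open problem for these rules. It also recovers their theorem on Lipschitz aggregations without covering numbers. The arXiv statement of their main theorem omits a hypothesis that its proof uses. We include that hypothesis, and show that without it the statement fails for the mean.
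\end{abstract}

\section{Introduction}

The \emph{fat-shattering dimension} of \citet{KS} does for bounded real-valued classes what the VC dimension does for Boolean ones: uniform convergence holds exactly when it is finite at every scale \citep{ABCH}.

Suppose that a rule $G:\R^k\to\R$ is applied pointwise to functions drawn from classes $F_1,\ldots,F_k$. How large can the dimension of the resulting class be? For Boolean classes, one multiplies the $k$ growth functions and applies Sauer's lemma \citep{BEHW}. For real-valued classes, a value inside the margin has no usable sign, and this count breaks down. \citet[Theorem~1]{AK} fill in the missing signs using the disambiguation theorem of \citet{AHHM}, and obtain\footnote{Statements and numbering from \citet{AK} refer to the arXiv text.}
\begin{equation}\label{eq:AK}
\fat_\gamma(G(F_1,\ldots,F_k))\le 25D_\gamma\log^2(90D_\gamma),
\qquad D_\gamma:=\sum_{i=1}^k\fat_\gamma(F_i).
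\end{equation}

They state \eqref{eq:AK} for every rule that commutes with shifts. In that generality it is false (Proposition~\ref{prop:mean}), because the proof also needs $G$ to map disambiguations to disambiguations. We work with rules that \emph{reflect margins}, defined in Section~\ref{sec:prelim}. These include every rule with the two properties their proof uses, and in particular the maximum, the minimum, the lower and upper medians, and max-min.

This paper contains three upper bounds, all derived from one elementary lemma.
\begin{itemize}
\item Theorem~\ref{thm:main} gives \eqref{eq:AK} for rules that reflect margins, with smaller constants and with $\min\{k,D_\gamma\}$ inside the logarithm. The proof cites no other result.
\item Theorem~\ref{thm:order} removes one logarithm for order statistics. \citet{AK} asked for a bound of this form and expected it to hold at least for the maximum.
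\item Theorem~\ref{thm:lip} treats Lipschitz rules, such as the mean, on bounded classes. The earlier proof of this result was a separate argument based on the entropy theorem of \citet{RV}.
\end{itemize}

\paragraph{Applications.}
Maxima of loss classes occur in adversarially robust learning \citep{AKM}, and medians occur in ensemble methods. In both settings, Theorem~\ref{thm:order} gives the same order of growth as in the Boolean case, with no loss of scale.

\paragraph{Related work.}
The closest earlier argument is that of \citet{AK}, and most of its work lies in the theorem of \citet{AHHM}. That theorem is proved by designing a sequential prediction rule, bounding its number of mistakes, and encoding each concept by the positions of those mistakes. We keep only the counting inequality \eqref{eq:pajor} behind the mistake bound, and its consequence that one of the two signs at least halves the number of shattered sets. The predictor, the encoding and the disambiguated classes are replaced by a single extremal choice.

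Counting shattered sets is an idea of \citet{Pajor}, and versions of \eqref{eq:pajor} for real-valued classes appear in \citet{ABCH}, \citet{MV} and \citet{RV}. The last two papers build separating trees to compare this count with a power of the size of the class. Our extremal choice is a substitute for such a tree, and the trade between scale and exponent in Theorem~\ref{thm:lip} is due to \citet{RV}. Passing to a subfamily that is ``spread'' is familiar from work on sunflowers \citep{ALWZ}. The three-valued discretization is the one used by \citet{AKM} and \citet{AK}.

Two recent papers develop the disambiguation method further. \citet{Aiyer} use it to treat Lipschitz aggregations of bounded classes with an arbitrarily small loss of scale, at the cost of a squared logarithm. \citet{AHMW} use sample compression and $\eps$-nets to show that a partial class of VC dimension $d$ has an $\eps$-approximate disambiguation of size $\exp(O(d\log^2(1/\eps)))$. Taking $\eps$ of order $1/k$ there gives another route to the order of magnitude in Theorem~\ref{thm:main}. They also show that their estimate is tight, so that route does not give Theorem~\ref{thm:order}.

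\section{Preliminaries}\label{sec:prelim}

\paragraph{Aggregation rules.}
For $G:\R^k\to\R$ and nonempty classes $F_1,\ldots,F_k\subseteq\R^\Omega$, write
\[
G(F_1,\ldots,F_k):=\{x\mapsto G(f_1(x),\ldots,f_k(x)) : f_1\in F_1,\ldots,f_k\in F_k\}.
\]
The rule \emph{commutes with shifts} if $G(u_1-r,\ldots,u_k-r)=G(u)-r$ for all $u$ and $r$. It is \emph{$L$-Lipschitz} if $|G(u)-G(v)|\le L\max_i|u_i-v_i|$ for all $u,v$. The \emph{order statistic} $G_{(t)}(u)$ is the $t$-th largest entry of $u$.

\medskip\noindent\emph{Reflecting margins.}
Two numbers \emph{straddle} $r$ at scale $\gamma$ if one is at least $r+\gamma$ and the other is at most $r-\gamma$. The rule $G$ \emph{reflects margins} if, for all $u,v\in\R^k$, $r\in\R$ and $\gamma>0$,
\[
G(u),G(v)\text{ straddle $r$ at scale $\gamma$}
\quad\Longrightarrow\quad
\text{so do $u_i,v_i$ for some $i$.}
\]
For example, let $G(u)=\max_{J\in\mathcal J}\min_{i\in J}u_i$, where $\mathcal J$ is a nonempty family of nonempty sets of indices. If $G(u)\ge r+\gamma$, then some $J\in\mathcal J$ has $u_i\ge r+\gamma$ for all $i\in J$. If also $G(v)\le r-\gamma$, then $v_i\le r-\gamma$ for some $i$ in that same $J$. Thus max-min rules and all order statistics reflect margins. Appendix~\ref{app:rules} checks that the same holds for every rule to which the argument of \citet{AK} applies.

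\paragraph{Fat-shattering dimension.}
A class $F\subseteq\R^\Omega$ \emph{$\gamma$-shatters} the points $x_1,\ldots,x_n$ if there are thresholds $r_1,\ldots,r_n$ such that, for each $y\in\{-1,1\}^n$, some $f\in F$ satisfies $y_j(f(x_j)-r_j)\ge\gamma$ for all $j$. The supremum of such $n$ is $\fat_\gamma(F)$. Appendix~\ref{app:sup} shows that our results also hold if the margin is only required to be approached.

\paragraph{Notation.}
We put $[n]=\{1,\ldots,n\}$ and $\Log x=\max\{1,\log x\}$, with natural logarithms unless a base is shown. For $z\in\R$, the symbol $[z]_\gamma$ equals $1$ if $z\ge\gamma$, equals $-1$ if $z\le-\gamma$, and equals $\star$ otherwise. Sums of dimensions are assumed finite, since otherwise there is nothing to prove.

\section{Main Results}

Let $D_\gamma$ be as in \eqref{eq:AK}. The first theorem contains the corrected form of that bound.

\begin{theorem}[General classes and rules that reflect margins]\label{thm:main}
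Let $F_1,\ldots,F_k\subseteq\R^\Omega$, let $G$ reflect margins, and let $\gamma>0$. If $D_\gamma>0$, then
\[
\fat_\gamma(G(F_1,\ldots,F_k))\le 21D_\gamma\log^2\bigl(4\min\{k,D_\gamma\}\bigr).
\]
If $D_\gamma=0$, then the left-hand side is $0$.
\end{theorem}

For order statistics, one logarithm suffices.

\begin{theorem}[General classes and order statistics]\label{thm:order}
For all $F_1,\ldots,F_k\subseteq\R^\Omega$, $t\in[k]$ and $\gamma>0$,
\[
\fat_\gamma(G_{(t)}(F_1,\ldots,F_k))\le 14D_\gamma\log(14k).
\]
\end{theorem}

\paragraph{Remark.}
For the maximum, this is optimal up to a constant factor. Indeed, maxima of $k$ affine functions on $\R^d$, $d\ge4$, have dimension at least $cdk\log k$ for a universal $c>0$ (\citealp[Theorem~8]{AK}, based on \citealp{CMK}). It is also optimal for the median, because on a finite set the maximum of $k$ functions is the median of those functions and $k-1$ large constants.

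\medskip
The mean does not reflect margins. It is covered by the next result, which requires bounded classes and a smaller scale.

\begin{theorem}[Bounded classes and Lipschitz rules]\label{thm:lip}
Let $F_1,\ldots,F_k\subseteq[-R,R]^\Omega$, let $G$ be $L$-Lipschitz, and let $0<\eps\le1$ and $0<\gamma\le LR$. Then, for a universal constant $C$,
\[
\fat_\gamma(G(F_1,\ldots,F_k))\le CD\,\Log^{\eps}(k)\,\Log\frac{LRk}{\gamma},
\qquad D:=\sum_{i=1}^k\fat_{\eps\gamma/(6L)}(F_i).
\]
\end{theorem}

\section{Proofs}

In all three proofs, the points $x_1,\ldots,x_n$, $n\ge1$, are $\gamma$-shattered by the aggregate class with thresholds $r_1,\ldots,r_n$, and we must bound $n$. For each $y$ in the cube $Q:=\{-1,1\}^n$, fix functions $f_i^y\in F_i$ such that
\begin{equation}\label{eq:witness}
y_j\bigl(G(f_1^y(x_j),\ldots,f_k^y(x_j))-r_j\bigr)\ge\gamma,\qquad j\in[n].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

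\paragraph{Partial classes and shattered sets.}
Let $X$ be finite. A class $H\subseteq\{-1,1,\star\}^X$ \emph{shatters} $S\subseteq X$ if every element of $\{-1,1\}^S$ is the restriction of a member of $H$. Let $s(H)$ be the number of shattered sets and $\vc(H)$ their largest size. The empty class has $s=0$, and a class with one member has $s=1$.

If all members of $H^+\subseteq H$ equal $1$ at a point $x$, and all members of $H^-\subseteq H$ equal $-1$ there, then
\begin{equation}\label{eq:pajor}
s(H^+)+s(H^-)\le s(H).
\end{equation}
Indeed, a set $S$ shattered by either subclass omits $x$ and is shattered by $H$. If both subclasses shatter $S$, then $H$ shatters $S\cup\{x\}$ as well.

The following lemma finds a random sign pattern with a nearly balanced coordinate, for which each component has a rare sign at every point. Theorem~\ref{thm:main} uses only the case $q=1$ and $|I|=1$.

\begin{lemma}\label{lem:main}
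Let $p,q\ge1$ and $|X|\le qn$. For $i\in[k]$ and $y\in Q$, let $h_i^y\in\{-1,1,\star\}^X$. Suppose that
\[
\sum_{i=1}^k\vc(\{h_i^y:y\in Q\})\le D
\qquad\text{and}\qquad
n>7pD\log(7pqk).
\]
Then there are a random element $Y$ of $Q$, an index $j\in[n]$, and numbers $a_i(x,\pm1)\ge0$ with $a_i(x,1)+a_i(x,-1)\le1$, such that for both signs $\sigma$:
\begin{enumerate}
\item[\textup{(a)}] $\PP(Y_j=\sigma)\le2/3$;
\item[\textup{(b)}] $\PP\bigl(h_i^Y(x)=\sigma\text{ for all }i\in I\bigr)\le\prod_{i\in I}a_i(x,\sigma)^p$ for all $x\in X$ and $I\subseteq[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subseteq Q$, let $m(B)$ be the number of coordinates that are not constant on $B$, let $s_i(B):=s(\{h_i^y:y\in B\})$, and put
\[
w(B):=(3/2)^{m(B)}\prod_{i=1}^k s_i(B)^p.
\]
No factor of $w$ increases when $B$ shrinks. Choose a nonempty $A\subseteq Q$ that maximizes $|A|/w(A)$, and let $Y$ be uniform on $A$. By maximality,
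\begin{equation}\label{eq:max}
\PP(Y\in B)\le w(B)/w(A),\qquad B\subseteq A.
\end{equation}

We first check that $A$ is not a singleton. The product $\prod_i s_i(Q)$ counts distinct subsets of $[k]\times X$, each of size at most $D$. With $\lambda:=1/(7pqk)$, the binomial theorem gives $\lambda^D\prod_i s_i(Q)\le(1+\lambda)^{kqn}\le e^{n/(7p)}$. Hence
\[
\prod_i s_i(Q)^p\le\lambda^{-pD}e^{n/7}<e^{2n/7}<(4/3)^n.
\]
So $|Q|/w(Q)>1$, whereas every singleton has ratio $1$.

Some coordinate $j$ is therefore not constant on $A$. Fixing its value lowers $m$ by at least one, so \eqref{eq:max} gives (a).

Finally, put $a_i(x,\sigma):=s_i(\{y\in A:h_i^y(x)=\sigma\})/s_i(A)$. Then $a_i(x,1)+a_i(x,-1)\le1$ by \eqref{eq:pajor}. The event $B\subseteq A$ in (b) has $s_i(B)\le a_i(x,\sigma)s_i(A)$ for every $i\in I$, so \eqref{eq:max} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
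Take $X=[n]$ and
\begin{equation}\label{eq:h}
h_i^y(j):=[f_i^y(x_j)-r_j]_\gamma,
\end{equation}
so that $\vc(\{h_i^y:y\in Q\})\le\fat_\gamma(F_i)$. Since $G$ reflects margins, \eqref{eq:witness} gives
\begin{equation}\label{eq:conflict}
y_j\ne y'_j\quad\Longrightarrow\quad\{h_i^y(j),h_i^{y'}(j)\}=\{-1,1\}\text{ for some }i.
\end{equation}
For such an $i$, the class $F_i$ $\gamma$-shatters $\{x_j\}$. Thus $n\ge1$ is impossible if $D_\gamma=0$. Moreover, \eqref{eq:conflict} remains true after we discard the classes of dimension zero. Let $\kappa\le\min\{k,D_\gamma\}$ be the number of classes that remain.

Put $p:=\log_2(4\kappa)$ and suppose that $n>7pD_\gamma\log(7p\kappa)$. Apply Lemma~\ref{lem:main} to the remaining classes to obtain $Y$ and $j$. For each $i$, choose a sign $\sigma_i$ with $a_i(j,\sigma_i)\le1/2$. By (b),
\[
\PP\bigl(h_i^Y(j)=\sigma_i\text{ for some }i\bigr)\le\kappa2^{-p}=1/4.
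\]
By \eqref{eq:conflict}, $Y_j$ is constant outside this event, which contradicts (a).

Hence $n\le7pD_\gamma\log(7p\kappa)$. Since $p\le2\kappa$, we have $7p\kappa\le(4\kappa)^2$, and so
\[
n\le\frac{14}{\log2}D_\gamma\log^2(4\kappa)\le21D_\gamma\log^2(4\kappa).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

We replace the union bound by an exponential moment, which allows $p$ to be a constant.

\begin{proof}
Suppose that $n>14D_\gamma\log(14k)$. Apply Lemma~\ref{lem:main} with $p=2$ and $q=1$ to all $k$ families \eqref{eq:h}. For the resulting $Y$ and $j$, let $N_\sigma$ be the number of indices $i$ with $h_i^Y(j)=\sigma$. Expanding the product and using (b), we get
\[
\E\,9^{N_\sigma}
=\E\prod_{i=1}^k\bigl(1+8\cdot\mathbf 1[h_i^Y(j)=\sigma]\bigr)
\le\prod_{i=1}^k\bigl(1+8a_i(j,\sigma)^2\bigr).
\]
If $a,b\ge0$ and $a+b=1$, then
\[
(1+8a^2)(1+8b^2)=9-16ab(1-4ab)\le9,
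\]
and by monotonicity the bound also holds when $a+b\le1$.

By \eqref{eq:witness}, $Y_j=1$ implies $N_1\ge t$, and $Y_j=-1$ implies $N_{-1}\ge k-t+1$. Therefore
\[
9^{k+1}\,\PP(Y_j=1)\,\PP(Y_j=-1)\le\E\,9^{N_1}\cdot\E\,9^{N_{-1}}\le9^k.
\]
But (a) gives $\PP(Y_j=1)\PP(Y_j=-1)\ge2/9$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}

Here we apply the lemma to a grid of thresholds.

\begin{proof}
Put
\[
t:=\min\{\lceil1/\eps\rceil,k\},\qquad
p:=(\log_2 8k)^{1/t},\qquad
\delta:=\frac{\gamma}{L(t+1)},\qquad
q:=\frac{2R}{\delta}.
\]
Let $\Theta$ consist of those $\theta\in\delta\Z$ with $[\theta,\theta+\delta]\subseteq[-R,R]$, and let $X:=[n]\times\Theta$. Then $p,q\ge1$ and $|X|\le qn$. Define $h_i^y(j,\theta)$ to be $-1$ if $f_i^y(x_j)\le\theta$, to be $1$ if $f_i^y(x_j)\ge\theta+\delta$, and to be $\star$ otherwise.

A shattered set cannot contain both $(j,\theta)$ and $(j,\theta')$ with $\theta<\theta'$, since these cannot receive the labels $-1$ and $1$, respectively. Hence $\vc(\{h_i^y:y\in Q\})\le\fat_{\delta/2}(F_i)$. As $t+1\le3/\eps$, these dimensions sum to at most $D$.

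Suppose that $n>7pD\log(7pqk)$, and take $Y$ and $j$ from Lemma~\ref{lem:main}. Write $U_i:=f_i^Y(x_j)$. For each $i$ and each $\theta\in\delta\Z$, there are $a,b\ge0$ with $a+b\le1$ such that
\[
\PP(U_i\ge\theta+\delta)\le a^p,\qquad\PP(U_i\le\theta)\le b^p.
\]
For $\theta\in\Theta$ this is (b), and for other $\theta$ one of the two events is empty. Now $a\le1-b^p\le\PP(U_i>\theta)$, and likewise $b\le\PP(U_i<\theta+\delta)$. Thus
\[
\PP(U_i>\theta+\delta)\le\PP(U_i>\theta)^p,
\qquad
\PP(U_i<\theta)\le\PP(U_i<\theta+\delta)^p.
\]
Choose $\theta_i\in\delta\Z$ so that $[\theta_i,\theta_i+\delta]$ contains a median of $U_i$. Applying each inequality $t$ times gives
\[
\PP\bigl(U_i\notin[\theta_i-t\delta,\ \theta_i+(t+1)\delta]\bigr)\le2\cdot2^{-p^t}=\frac1{4k}.
\]
So with probability at least $3/4$, every $U_i$ lies in its interval. On this event, $G(U_1,\ldots,U_k)$ varies by at most $L(2t+1)\delta<2\gamma$, so $Y_j$ is constant by \eqref{eq:witness}. This contradicts (a).

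Hence $n\le7pD\log(7pqk)$. If $t=k$ then $p\le3$, and otherwise $p\le(\log_28k)^\eps$. In both cases $p\le5\Log^\eps k$. Also $p\le3k$ and $q\le4kLR/\gamma$, so $7pqk\le84(LRk/\gamma)^3$. The theorem follows.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:order} answers the question of \citet{AK} for order statistics. For other rules that reflect margins, including max-min, we have not closed the gap between $\log k$ and $\log^2k$.

\paragraph{Open problem.}
Is there a universal constant $C$ such that $\fat_\gamma(G(F_1,\ldots,F_k))\le CD_\gamma\Log k$ whenever $G$ reflects margins?

\medskip
We now explain why our hypotheses differ from those in the arXiv text of \citet{AK}. The mean commutes with shifts, yet its dimension admits no bound in terms of $k$ and $D_\gamma$.

\begin{proposition}[Commuting with shifts is not enough]\label{prop:mean}
Let $G(u_1,u_2)=(u_1+u_2)/2$. For all $n\ge1$ and $\gamma>0$, there are finite classes $F_+,F_-$ on $[n]$ with $\fat_\gamma(F_\pm)\le1$ and $\fat_\gamma(G(F_+,F_-))=n$.
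\end{proposition}

\begin{proof}
Take any injective $\phi:\{-1,1\}^n\to\R$, and let $F_\pm$ consist of the functions
\[
f_\pm^y(j):=\gamma y_j\pm\phi(y),\qquad y\in\{-1,1\}^n.
\]
The mean of $f_+^y$ and $f_-^y$ is $\gamma y$, so the aggregate class $\gamma$-shatters $[n]$.

If $F_+$ $\gamma$-shattered two points $j$ and $l$, there would be $y\ne y'$ with
\[
f_+^y(j)-f_+^{y'}(j)\ge2\gamma,\qquad f_+^{y'}(l)-f_+^y(l)\ge2\gamma.
\]
The first inequality forces $\phi(y)\ge\phi(y')$, and the second forces $\phi(y')\ge\phi(y)$. This contradicts injectivity. The same argument with $-\phi$ applies to $F_-$.
\end{proof}

The example also applies to the median of an even number of inputs, if that is defined by averaging the two middle values. It explains both restrictions in Theorem~\ref{thm:lip} as well. If $|\phi|\le\gamma$, the classes are bounded by $2\gamma$, so some loss of scale is necessary. If the values of $\phi$ are more than $2\gamma$ apart, each class is totally ordered pointwise and has dimension at most $1$ at every scale, so boundedness is necessary.

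Finally, Theorem~2 of \citet{AK} is printed with the scale $c\eps\gamma$, whereas Theorem~\ref{thm:lip} has $\eps\gamma/(6L)$. The division by $L$ is needed. For $k=1$, $G(u)=Lu$ and $F_1=\{-\gamma/L,\gamma/L\}^\Omega$, the aggregate class $\gamma$-shatters every finite set, while $\fat_{c\eps\gamma}(F_1)=0$ once $L>1/(c\eps)$.

\appendix
\section{Auxiliary results}

The two observations below are used only to compare our statements with the earlier ones.

\subsection{Rules that respect disambiguation}\label{app:rules}

A \emph{disambiguation} of $u\in\R^k$ at scale $\gamma$ is a vector $b\in\{-1,1\}^k$ with $b_i=[u_i]_\gamma$ whenever $[u_i]_\gamma\ne\star$. The proof of \eqref{eq:AK} in \citet{AK} asserts that aggregating disambiguated classes disambiguates the aggregate. Pointwise, this step uses the following property: at each scale $\gamma$, there is a Boolean rule $g$ such that
\begin{equation}\label{eq:disamb}
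g(b)=[G(u)]_\gamma\quad\text{whenever $b$ disambiguates $u$ and $[G(u)]_\gamma\ne\star$.}
\end{equation}
In their proof, $g$ is $G$ itself on Boolean inputs.\footnote{We recall that the journal version adds a hypothesis of this kind, called commuting with truncation, but we have not checked its wording. We claim no priority for noticing that such a hypothesis is needed.}

Every rule that commutes with shifts and satisfies \eqref{eq:disamb} reflects margins. To see this, shift so that $r=0$. If no pair $u_i,v_i$ straddles $0$, then $u$ and $v$ have a common disambiguation $b$. If $G(u)$ and $G(v)$ straddled $0$, then \eqref{eq:disamb} would give both $g(b)=1$ and $g(b)=-1$.

\subsection{Margins that are not attained}\label{app:sup}

\citet{AK} write the shattering condition with suprema over thresholds and functions. In that convention, a set is $\gamma$-shattered exactly when it is $\gamma'$-shattered in our sense for every $0<\gamma'<\gamma$.

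Restrict the classes to a finite set shattered by the aggregate. This set has finitely many subsets. So for all $\gamma'<\gamma$ close enough to $\gamma$, our dimensions at scale $\gamma'$ equal theirs at scale $\gamma$, and the same holds for the scales $\eps\gamma'/(6L)$ and $\eps\gamma/(6L)$. Applying Theorems~\ref{thm:main}--\ref{thm:lip} at $\gamma'$ and letting $\gamma'\uparrow\gamma$ proves them in that convention. Proposition~\ref{prop:mean} is unaffected, because the suprema are attained for finite classes.

\end{document}
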